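# The sharp constant in Halász's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville and Soundararajan proved an explicit form of Halász's theorem and showed that it is best possible within a factor 10. We strengthen their inequality and construct matching examples. The extremal mean value is $L\log(1/L)+O(L)$, where $L$ is the normalised maximum of the Euler product. In terms of the pretentious distance $M$, it is $(M+O(1))e^{\gamma-M}$ for completely multiplicative functions. For general multiplicative functions it is asymptotic to $\mathfrak S Me^{\gamma-M}$, where $\mathfrak S\approx1.86$ is an explicit Euler product. We also remove the logarithmic losses from the Lipschitz estimate for mean values.

## 1. Introduction

Throughout, $f$ is multiplicative, $|f|\le1$, $x\ge3$ and $T\ge1$. Put
$$S(x)=\sum_{n\le x}f(n),\qquad F_p(s)=\sum_{k\ge0}\frac{f(p^k)}{p^{ks}},\qquad F(s)=\prod_{p\le x}F_p(s),$$
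$$L=\frac1{\log x}\max_{|y|\le2T}|F(1+iy)|,\qquad M=M(x,T)=\min_{|y|\le 2T}\sum_{p\le x}\frac{1-\Re f(p)p^{-iy}}p .$$

### Known results

Refining work of Halász [Ha] and Montgomery [Mo], Granville and Soundararajan [GS, Theorem 1] proved
$$\frac{|S(x)|}x\le L\Big(\log\frac1L+\gamma+\frac{12}7\Big)+O\Big(\frac1T+\frac{\log\log x}{\log x}\Big).\tag{1.1}$$
With the same error term, they deduced the bound $(M+\frac{12}7)e^{\gamma-M}$ for completely multiplicative $f$. For general $f$ they deduced
$$\prod_p\Big(1+\frac2{p(p-1)}\Big)\Big(M+\frac47\Big)e^{\gamma-M},\tag{1.2}$$
where the product is about $3.28$. Their examples show that (1.1) is best possible within a factor 10. The order of magnitude is also known to be sharp from [Mo, MV].

Granville, Harper and Soundararajan [GHS1, GHS2] later gave new proofs and generalisations. Their bounds, like Montgomery's, weight $F(1+iy)$ by $1/|1+iy|$, but have unspecified constants. See [KM] for a recent account. To my knowledge, (1.1) and (1.2) have remained the best explicit bounds, and the optimal leading constants were not known.

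For the variation of mean values, Elliott's estimate [El] was improved in [GS, Theorem 4 and Corollary 3] and in [GHS1, Theorem 1.5]. For completely multiplicative $f$ and $1\le w\le x^{1/3}$, the latter gives
$$\Big|\frac{|S(x)|}x-\frac{|S(x/w)|}{x/w}\Big|\ll\Big(\frac{\log w+(\log\log x)^2}{\log x}\Big)^{1-2/\pi}\log\frac{\log x}{\log ew}.\tag{1.3}$$
Examples in [GHS1, §9] show that the exponent cannot be increased.

### New results

For $1\le T\le\infty$ put
$$\mathcal L=\frac1{\log x}\max_{|y|\le T}\Big|\frac{F(1+iy)}{1+iy}\Big|,\qquad \Psi(t)=t\Big(\log\frac1t+\frac7{10}+\frac34t\Big).$$
The function $\Psi$ is increasing on $(0,\infty)$. Implied constants are absolute unless indicated.

**Theorem 1.** *For $x\ge3$ and $1\le T\le\infty$,*
$$\frac{|S(x)|}x\le\mathcal L\Big(\log\frac1{\mathcal L}+\frac7{10}+\frac34\mathcal L\Big)+O\Big(\frac1T+\frac1{\log x}\Big).$$

This contains (1.1), since $\mathcal L\le L\le e^\gamma+O(1/\log x)$ and $\frac7{10}+\frac34e^\gamma<\gamma+\frac{12}7=2.29\ldots$. It introduces the weight $1/|1+iy|$, lowers the second constant, and removes $\log\log x$ from the error term.

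We shall see that $\mathcal L\gg1/\log x$. So for $T=\infty$ the bound is $\mathcal L\log(1/\mathcal L)+O(\mathcal L)$, with no further error term. This is sharp throughout the range of $\mathcal L$.

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. If $C_0/\log x\le\ell\le1/C_0$, there is a completely multiplicative $f:\mathbb N\to\{\pm1\}$ such that, for all $1\le T\le\infty$,*
$$\mathcal L=\ell\Big(1+O\Big(\ell^{1/8}+\frac1{\ell\log x}\Big)\Big),\qquad \frac{|S(x)|}x\ge\mathcal L\Big(\log\frac1{\mathcal L}-O(1)\Big).$$
*If $\log^2(4T)\le\ell(\log x)/C_0$, both statements also hold with $L$ in place of $\mathcal L$, and the first holds with $e^{\gamma-M}$ in place of $\mathcal L$.*

Thus the factor 10 becomes $1+O(1/\log(1/L))$.

To state the result in terms of $M$, let $t_p>0$ solve $t_p\big(t_p+\frac1{p(p-1)}\big)=1$, and put
$$s_p=\frac{1-1/p}{t_p}\exp\Big(\frac{(1+1/p)^2-t_p^2}2\Big),\qquad \mathfrak S=\prod_ps_p\approx1.86 .$$
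Define
$$\Phi(m)=\limsup_{x\to\infty}\ \sup_f\{|S(x)|/x:\ M(x,\log x)\ge m\}.$$
Define $\Phi_c(m)$ in the same way, with $f$ completely multiplicative.

**Theorem 3.** *We have*
$$|S(x)|/x\le\Psi(\mathfrak Se^{\gamma-M})+O(1/T+1/\log x),$$
*and $\mathfrak S$ may be replaced by $1$ if $f$ is completely multiplicative. Both constants are optimal: as $m\to\infty$,*
$$\Phi_c(m)=(m+O(1))e^{\gamma-m},\qquad\Phi(m)\sim\mathfrak S\,m\,e^{\gamma-m}.$$

The same method removes both losses in (1.3).

**Theorem 4.** *Let $y_0$ maximise $|F(1+iy)/(1+iy)|$ over $\mathbb R$. For $1\le w\le x$,*
$$\Big|\frac{|S(x)|}x-\frac{|S(x/w)|}{x/w}\Big|\le\Big|\frac{S(x)}{x^{1+iy_0}}-\frac{S(x/w)}{(x/w)^{1+iy_0}}\Big|\ll\Big(\frac{\log2w}{\log x}\Big)^{1-2/\pi}.$$

I do not claim that the constant $7/10$ in Theorem 1 is optimal.

As in [Ha, Mo, GS], we bound the mean value by an average of mean values and apply Plancherel's theorem. For Theorem 1 the new ingredients are an $L^2$ inequality with sharp cut-off (Lemma 4), an $L^2$ bound that is linear in the maximum of the Euler product (Lemma 5), and a separate treatment of the prime 2 (Lemma 3).

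The examples align the values at large primes, as in [Mo] and [GS, §10b]. The new feature is a choice at the intermediate primes for which the Plancherel step is asymptotically an equality.

## 2. Preliminaries

Put $u=\log x$. We may assume $f(p^k)=0$ for $p>x$. Write $\hat g(y)=\int g(v)e^{-iyv}dv$ and $\|g\|_{[V]}=\|g\|_{L^2[0,V]}$. The total variation of a measure $\nu$ is $\|\nu\|$. The letters $c,C$ denote positive absolute constants.

### Sums over primes

The prime number theorem gives
$$\sum_{\log p\le v}\frac{\log p}p=v+\text{const}+O(e^{-c\sqrt v}).$$
Let $J\subset[z,\infty)$ be a bounded interval, with $z\ge0$. Suppose that on each $J\cap[n,n+1]$ the supremum of $|\phi|$ and the variation of $\phi$ are at most $H(1+n)^2$. Partial summation on unit intervals gives
$$\sum_{\log p\in J}\frac{\log p}p\phi(\log p)=\int_J\phi(v)\,dv+O(He^{-c\sqrt z}).\tag{2.1}$$

The second part of the next lemma is a version of [GHS1, Lemma 2.6] with the sharp constant.

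**Lemma 1.** *Let $Y,z\ge1$, and let $\phi=\hat g$ with $g\in L^2$ supported in $[-Y,Y]$. Then*
$$\sum_{\log p>z}\frac{\log p}p|\phi(\log p)|^2\le\int_z^\infty|\phi|^2+O(Ye^{-c\sqrt z}\|\phi\|_2^2).$$
*If $|c_p|\le1$ and $V\ge z$, then*
$$\frac1{2\pi}\int_{-Y}^Y\Big|\sum_{z<\log p\le V}\frac{c_p\log p}{p^{1+iy}}\Big|^2dy\le(1+O(Ye^{-c\sqrt z}))(V+O(1)).$$

*Proof.* The variation of $|\phi|^2$ on $\mathbb R$, and hence its supremum, is at most $2\|\phi\|_2\|\phi'\|_2\le2Y\|\phi\|_2^2$. So (2.1) gives the first claim.

For the second, call the Dirichlet polynomial $P(y)$. Put $I=\int_{-Y}^Y|P|^2$ and $g=\overline P1_{[-Y,Y]}$. Then $I=\sum c_p\frac{\log p}p\phi(\log p)$ and $\|\phi\|_2^2=2\pi I$. Apply Cauchy–Schwarz and the first claim. ∎

### The mean value on a logarithmic scale

Put $\sigma(v)=e^{-v}S(e^v)$. This function vanishes for $v<0$ and is integrable, and
$$|\sigma|\le1,\qquad\hat\sigma(y)=\frac{F(1+iy)}{1+iy},\qquad d\sigma=\sum_n\frac{f(n)}n\delta_{\log n}-\sigma\,dv .$$
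In particular, $\sigma$ has variation $O(1)$ on unit intervals.

For $t>0$ we have $|\sigma(v)-\sigma(v-t)|\le t+\sum_{v-t<\log n\le v}1/n$. The square of the largest term of this sum has integral at most $\zeta(2)t$ over $v\in\mathbb R$. The other terms total at most $t$. Hence, for every bounded interval $I$ and every real $t$,
$$\|\sigma-\sigma(\cdot-t)\|_{L^2(I)}\ll|t||I|^{1/2}+|t|^{1/2}.\tag{2.2}$$

Fix a Schwartz function $k$ such that $0\le\hat k\le1$, $\hat k(0)=1$, and $\hat k$ is supported in $[-1,1]$. Put $k_Y(v)=Yk(Yv)$. By Minkowski's inequality, (2.2) implies
$$\|\sigma-\sigma*k_Y\|_{L^2(I)}\ll|I|^{1/2}Y^{-1}+Y^{-1/2}.\tag{2.3}$$

**Lemma 2.** *Let $\tau\in L^1\cap L^2$ vanish on $(-\infty,0)$ and satisfy (2.2). Suppose $|\hat\tau(y)|\le B$ for $|y|\le T$. Let $\nu=\sum_pc_p\frac{\log p}p\delta_{\log p}$ with $|c_p|\le1$. For $V\ge1$,*
$$\|\tau*\nu\|_{[V]}\le\sqrt V\Big(B+O\Big(\frac{B+1}{\sqrt V}+\sqrt{\frac VT}+\frac VT\Big)\Big)+O(V^{1/4}\|\tau\|_{[V]}).$$

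*Proof.* Take $z=V^{1/4}$ and $Y=\min(T,V^2)$. Primes with $\log p>V$ contribute nothing, and those with $\log p\le z$ contribute $O(z\|\tau\|_{[V]})$. Let $\nu_1$ be the remaining part of $\nu$, so that $\|\nu_1\|\ll V$.

Plancherel's theorem and Lemma 1 give
$$\|\tau*k_Y*\nu_1\|_2\le B\sqrt V(1+O(1/V)).$$
By (2.3) for $\tau$ on $[-V,V]$,
$$\|(\tau-\tau*k_Y)*\nu_1\|_{[V]}\ll\sqrt V\,(V/Y+\sqrt{V/Y}).$$
Adding these bounds proves the lemma. ∎

### The convolution identity

Let $\rho(v)=e^{-v}\sum_{n\le e^v,\ n\text{ odd}}f(n)$, and put
$$\epsilon=\sum_{j\ge0}\frac{f(2^j)}{2^j}\delta_{j\log2},\qquad\lambda=\sum_{j\ge1}\frac{f(2^j)\,j\log2}{2^j}\delta_{j\log2},\qquad\mu=\sum_{p\le x}\frac{f(p)\log p}p\delta_{\log p}.$$
Then $\sigma=\rho*\epsilon$. Put $r=\rho*\lambda$, so that $r\ll1$. We claim that
$$v\sigma(v)=(\sigma*\mu)(v)+(\sigma*\kappa)(v)+r(v),\qquad\|\kappa\|\ll1,\tag{2.4}$$
for some measure $\kappa$ on $[0,\infty)$.

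To see this, identify $\sum a_nn^{-s}$ with the measure $\sum a_nn^{-1}\delta_{\log n}$, so that products become convolutions. With $e_0(v)=e^{-v}1_{v\ge0}$, we have $\sigma=e_0*F$ and
$$v\sigma=\sigma*e_0+e_0*(-F').$$
For $p\ge3$ we have $\|F_p-1\|\le1/(p-1)\le1/2$. By the geometric series, $-F_p'/F_p$ differs from $f(p)(\log p)p^{-s}$ by a measure of norm $O(p^{-2}\log p)$. Now (2.4) follows from
$$F'=F_2'\prod_{p\ge3}F_p+F\sum_{p\ge3}F_p'/F_p.$$
If $f$ is completely multiplicative, then $\|F_2'/F_2\|\ll1$. In that case (2.4) also holds with $r$ replaced by $0$ and a different $\kappa$.

From (2.4) and (2.1) we recover [GS, Lemma 2.1]:
$$u|\sigma(u)|\le\int_0^u|\sigma(v)|\,dv+O(1).\tag{2.5}$$

In general $F_2$ may vanish on the line $\Re s=1$. Bounding $r$ trivially would then cost a factor $\log\log x$ in the error term. The next lemma avoids this.

**Lemma 3.** *For every bounded interval $I$,*
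$$\Re\int_I\sigma\bar r\le\tfrac32\log2\int_I|\sigma|^2+O(1).$$

*Proof.* Fix $y$ and put $b_j=1+f(2^j)2^{-ijy}$, so that $|b_j|^2\le2\Re b_j$. Then
$$\hat\epsilon(y)=\sum_{j\ge1}2^{-j}b_j,\qquad\frac{\hat\lambda(y)}{\log2}=\sum_{j\ge1}j2^{-j}b_j-2 .$$
Put $X=(2\Re\hat\epsilon(y))^{1/2}$. Since $\sum j^22^{-j}=6$, Cauchy–Schwarz gives $|\sum j2^{-j}b_j|\le\sqrt6X$. Hence
$$\frac{\Re(\hat\epsilon\,\overline{\hat\lambda})}{\log2}\le\sqrt6X|\hat\epsilon|-X^2\le\tfrac32|\hat\epsilon|^2 .$$
With $\rho_I=\rho1_I$, Plancherel's theorem now gives
$$\Re\int(\rho_I*\epsilon)\overline{(\rho_I*\lambda)}\le\tfrac32\log2\int|\rho_I*\epsilon|^2.$$
Finally, $\|\rho_I*\epsilon-\sigma1_I\|_1\le\int2t\,d|\epsilon|(t)\ll1$, and likewise $\|\rho_I*\lambda-r1_I\|_1\ll1$. All these functions are $O(1)$, so the lemma follows. ∎

## 3. Proof of Theorem 1

Put
$$A=\mathcal Lu=\max_{|y|\le T}|\hat\sigma(y)|,\qquad Q=1+u/T,\qquad D=v\sigma-r=\sigma*\mu+\sigma*\kappa .$$

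First, $A\gg1$. To see this, integrate $\log|F(1+iy)|$ against $1-|y|$ over $[-1,1]$. An odd prime contributes $O(1/(p\log^2p))$. The factor at 2 is $E(2^{-iy})$, where $E$ is holomorphic on the closed unit disc, $E(0)=1$ and $|E|\le2$. By Jensen's inequality, the negative part of $\log|E|$ has mean at most $\log2$ on the unit circle. So the whole integral is at least $-C$.

**Lemma 4.** *For $1\le V\le u$,*
$$\|\sigma\|_{[V]}^2\ll A+V/T^2,\qquad\int_V^u|\sigma|^2\ll A^2/V+Q.\tag{3.1}$$
*Let $g(v)=A+C_1(Av^{-1/4}+Q\sqrt{v/u})$, with $C_1$ a large absolute constant. Then*
$$\int_0^V|D|^2\le\int_0^Vg^2\qquad(0<V\le u).\tag{3.2}$$

*Proof.* Lemma 2, (2.4) and the trivial bound $\|\sigma\|_{[V]}\le\sqrt V$ give
$$\|v\sigma\|_{[V]}\ll\sqrt V(A+V^{1/4}+V/T)\qquad(V\ge1).$$
Hence $\int_V^{2V}|\sigma|^2\ll A^2/V+V^{-1/2}+V/T^2$. Dyadic summation gives the second bound in (3.1). It also gives the first, if we use $|\sigma|\le1$ on $[0,A+1]$.

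Apply Lemma 2 again, now using (3.1). For $V\le u$ we have $\sqrt{V/T}+V/T\ll Q\sqrt{V/u}$. Therefore
$$\|D\|_{[V]}\le\sqrt V\big(A+O(AV^{-1/4}+Q\sqrt{V/u})\big)\qquad(1\le V\le u).$$
This also holds for $V<1$, since $D\ll1\ll A$ on $[0,1]$. For large $C_1$, the right side is at most $V^{-1/2}\int_0^Vg\le\|g\|_{[V]}$. ∎

**Lemma 5.** *We have $\int_0^u|\sigma|^2\le\frac{11}8A+O(Q)$.*

*Proof.* By (3.1) we may assume that $A$ is large. Put
$$Y=\min(T,A^{1/4}),\qquad m_0=A^{-1/4},\qquad z=A^{1/8}.$$

Let $E\subset[-Y,Y]$ have measure $m\in(0,m_0]$. Put $\phi=m^{-1}\widehat{1_E}$ and $b=\pi/(2m)>z$. Then $|\phi|\le1$ and $\int_0^\infty|\phi|^2=2b$. By Mertens' theorem,
$$\frac1m\int_E\log|\hat\sigma|\le\gamma+\log z+\sum_{\log p>z}\frac{|\phi(\log p)|}p+O(1/z).$$
Maximising $t/v-t^2/(2b)$ over $0\le t\le1$ shows that
$$\frac{|\phi(v)|}v\le\frac{|\phi(v)|^2}{2b}+q(v),\qquad q(v)=\begin{cases}1/v-1/(2b),&v\le b,\\ b/(2v^2),&v\ge b.\end{cases}$$
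We have $\int_z^\infty q=\log(b/z)+z/(2b)$. By Lemma 1 and (2.1), the sum over primes is therefore at most $1+\log(b/z)+O(A^{-1/8})$. Thus
$$\frac1m\int_E\log|\hat\sigma|\le\log\frac Km,\qquad K=\frac\pi2e^{\gamma+1}(1+O(A^{-1/8})),\tag{3.3}$$
with $K$ independent of $E$.

We now use the classical majorisation argument of Hardy–Littlewood–Pólya and Weyl. Let $G$ be the nonincreasing rearrangement of $|\hat\sigma|$ restricted to $[-Y,Y]$. Put $G_0(m)=A$ for $m\le K/A$, and $G_0(m)=K/(em)$ for $m>K/A$. By (3.3) and $G\le A$,
$$\int_0^m\log G\le m\log\min(A,K/m)=\int_0^m\log G_0\qquad(m\le m_0).$$
We have $G^2-G_0^2\le2G^2\log(G/G_0)$, and $G^2$ is nonincreasing. Integration by parts therefore gives
$$\int_0^{m_0}G^2\le\int_0^\infty G_0^2=(1+e^{-2})KA.$$
Also $G(m_0)\le K/m_0$, so $\int_{m_0}^{2Y}G^2\ll A^{3/4}$. Hence
$$\|\sigma*k_Y\|_2^2\le\frac1{2\pi}\int_{-Y}^Y|\hat\sigma|^2\le\frac{e^\gamma\cosh1}2A+O(A^{7/8}),$$
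and $\frac12e^\gamma\cosh1=1.3741\ldots<\frac{11}8$.

Take $V=\min(u,A^{9/8})$. By (2.3) and (3.1),
$$\|\sigma-\sigma*k_Y\|_{[V]}^2\ll A^{5/8}+Q,\qquad \int_V^u|\sigma|^2\ll A^{7/8}+Q.$$
The lemma follows from $(s+t)^2\le(1+\delta)s^2+(1+\delta^{-1})t^2$ with $\delta=10^{-4}$. ∎

**Completion of the proof.** Define
$$\eta(t)=\begin{cases}1/8,&0\le t\le6,\\(t-\frac32)/t^2,&t\ge6,\end{cases}\qquad W(t)=\tfrac32+t^2\eta(t).$$
The function $\eta$ is nonincreasing, and $t\eta(t)$ is increasing with values in $[0,1]$. Both $\eta(t)$ and $1/W(t)$ are $O(1/(1+t))$. Put
$$\theta(v)=\big(1+C_1QA^{-1}\sqrt{v/u}\big)^{-1},\qquad\omega(v)=A^{-2}\eta(v/A)\theta(v).$$
By the arithmetic–geometric mean inequality,
$$2|\sigma|\le(\tfrac32+v^2\omega)|\sigma|^2+(\tfrac32+v^2\omega)^{-1}.$$
Also $|v\sigma|^2\le|D|^2+2v\Re(\sigma\bar r)$. Hence
$$2\int_0^u|\sigma|\le\frac32\int_0^u|\sigma|^2+\int_0^u\omega|D|^2+2\int_0^uv\omega\,\Re(\sigma\bar r)+\int_0^u\frac{dv}{\theta(v)W(v/A)}.\tag{3.4}$$

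Put $U=u/A=1/\mathcal L$. Lemma 5 bounds the first term on the right.

For the second term, $\omega$ is nonincreasing, so (3.2) lets us replace $|D|^2$ by $g^2$. Since $g\le A\theta^{-1}(1+C_1v^{-1/4})$, this term is at most
$$\int_0^u\eta(v/A)\,\theta(v)^{-1}(1+C_1v^{-1/4})^2dv=A\int_0^U\eta+O(A^{3/4}+Q).$$
Here we used $\eta(v/A)\ll A/(A+v)$ and $A\gg1$. In the same way, the fourth term is $A\int_0^UW^{-1}+O(Q)$.

For the third term, $Av\omega(v)$ is the product of an increasing and a decreasing function, each with values in $[0,1]$. Writing each factor as an integral over its level sets expresses the product as an average of indicator functions of intervals. By Lemmas 3 and 5, the third term is at most $CA^{-1}(A+Q)\ll Q$.

Thus
$$\int_0^u|\sigma|\le\frac{33}{32}A+\frac A2\int_0^U\Big(\eta+\frac1W\Big)+O(A^{3/4}+Q).$$
Next,
$$\frac12\int_0^U\Big(\eta+\frac1W\Big)\le\log U+\frac3{4U}+\frac14+\frac{2\pi}{3\sqrt3}-\log6 .$$
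For $U\ge6$ this is an equality, by direct integration. For $U<6$ it follows from the case $U=6$, because
$$\eta+\frac1W=\frac W{t^2}+\frac1W-\frac3{2t^2}\ge\frac2t-\frac3{2t^2}.$$
Finally,
$$\frac{33}{32}+\frac14+\frac{2\pi}{3\sqrt3}-\log6=0.6986\ldots,$$
and the error $O(A^{3/4})$ is at most $A/1000+O(1)$. So $\int_0^u|\sigma|\le u\Psi(\mathcal L)+O(Q)$. Theorem 1 follows from (2.5). ∎

## 4. Proof of Theorem 2

**Lemma 6.** *There is a step function $\chi:[0,\infty)\to\{\pm1\}$ with the following properties. It equals $1$ on $[0,1]$. Its jumps are at least $1$ apart, and $O(\sqrt t)$ of them lie in $[0,t]$. For all real $y$ and all $t\ge1$,*
$$\int_0^t\chi(v)e^{-iyv}dv\ll t^{7/8},\qquad\int_1^\infty\chi(v)\frac{1-\cos yv}v\,dv\ge0 .$$

*Proof.* Let $R$ be a large power of 4. Divide $I=[R,4R)$ into $N=3\sqrt R$ intervals of length $\sqrt R$. On the $j$-th interval put $\chi=\varepsilon_j$, where the $\varepsilon_j$ are independent random signs of mean $b=R^{-1/8}$.

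We use the standard Salem–Zygmund argument. Hoeffding's inequality and a union bound give a choice of signs with
$$\sum_{j\le n}(\varepsilon_j-b)e^{ij\vartheta}\ll\sqrt{N\log N}$$
for all $n\le N$ and all $\vartheta\in2\pi N^{-2}\mathbb Z$. The derivative in $\vartheta$ is $O(N^2)$, so the bound holds for all real $\vartheta$. Hence, for all intervals $J\subset I$ and all $y$,
$$\int_J(\chi(v)-b)e^{-iyv}dv\ll R^{3/4}\sqrt{\log R}.$$
In particular $\int_J\chi(v)e^{-iyv}dv\ll R^{7/8}$.

Integration by parts also gives
$$\int_I(\chi(v)-b)\frac{1-\cos yv}v\,dv\ll R^{-1/4}\sqrt{\log R}\,\min(1,y^2R^2).$$
For $|y|R\le1$ this uses the fact that $(1-\cos yv)/v$ has supremum and variation $O(y^2R)$ on $I$. On the other hand,
$$b\int_I\frac{1-\cos yv}v\,dv\gg R^{-1/8}\min(1,y^2R^2).$$
So $\int_I\chi(v)(1-\cos yv)v^{-1}dv\ge0$ once $R\ge R_0$, a fixed power of 4. Use this construction for each such $R$, and put $\chi=1$ on $[0,R_0)$. ∎

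### The function

Put
$$c_*=\exp\Big(\gamma+\int_1^\infty\frac{\chi(v)}v\,dv\Big),\qquad a=\frac{\ell u}{c_*},\qquad\beta=(a/u)^{1/8}.$$
Both $a$ and $u/a$ are large if $C_0$ is large. Define
$$\psi(v)=\begin{cases}\chi(v/a),&0\le v\le u/2,\\ \pm\chi((u-v)/a),&u/2<v\le u.\end{cases}$$
Let $f$ be completely multiplicative with $f(p)=\psi(\log p)$ for $p\le x$. Its values at larger primes play no role. The sign will be chosen at the end, and the estimates until then hold for both signs.

By Lemma 6, for $a\le V\le u$ and every interval $J\subset[0,V]$,
$$\int_J\psi(v)e^{-iyv}dv\ll V(a/V)^{1/8}.\tag{4.1}$$
Integration by parts then gives, uniformly in $y$,
$$\int_a^u\psi(v)e^{-iyv}\frac{dv}v=\int_1^\infty\chi(v)e^{-iayv}\frac{dv}v+O(\beta).\tag{4.2}$$

### The Euler product

Since $f(p)=1$ for $p\le e^a$, Mertens' theorem, (2.1) and (4.2) give
$$F(1)=c_*a\,(1+O(\beta+1/a)).\tag{4.3}$$
Put $P(y)=\sum_{p\le x}f(p)\cos(y\log p)/p$, so that $|F(1+iy)|\asymp e^{P(y)}$.

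Suppose first that $|y|\le1$. We have
$$\log\frac{F(1)}{|F(1+iy)|}=\sum_{p\le x}\sum_{j\ge1}\frac{f(p)^j(1-\cos(jy\log p))}{jp^j}.$$
The terms with $p\le e^a$ are nonnegative, and the term $p^j=2$ is $\gg y^2$. By (2.1), the terms with $p>e^a$ total
$$\int_a^u\psi(v)\frac{1-\cos yv}v\,dv+O(y^2/a).$$
By (4.2) and Lemma 6, this integral is at least $-O(\beta)$. The same argument applies to the terms with $j=1$ alone. Since $a$ is large,
$$|F(1+iy)|\le F(1)(1+O(\beta)),\qquad P(y)\le P(0)+O(\beta)\qquad(|y|\le1).\tag{4.4}$$

Now suppose $|y|\ge1$, and put $z=C\log^2(2+|y|)$ with $C$ large. Primes with $\log p\le z$ contribute at most $\log z+O(1)$ to $P(y)$. If $z<u$, then by (2.1) the others contribute $\int_z^u\psi(v)\cos(yv)v^{-1}dv+O(1)$. This is $O(1)$: on $[0,a]$ we have $\psi=1$, and on $[a,u]$ we use (4.1). So
$$|F(1+iy)|\asymp e^{P(y)}\ll\log^2(2+|y|)\qquad(|y|\ge1).\tag{4.5}$$

By (4.3)–(4.5), for every $1\le T\le\infty$,
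$$\mathcal L=\frac{F(1)}u(1+O(\beta))=\ell\,(1+O(\beta+1/a)).\tag{4.6}$$
If $\log^2(4T)\le\ell u/C_0$, the same holds for $L$, and
$$M=\sum_{p\le x}\frac{1-f(p)}p+O(\beta)=\gamma+\log\frac1\ell+O(\beta+1/a).$$

We also need
$$|\hat\sigma(y)-F(1)|\ll a\min(1,|ay|^{1/8}).\tag{4.7}$$
By (4.6) it suffices to treat $|ay|\le1$. In that range, (2.1) gives
$$\log\frac{F(1+iy)}{F(1)}=\int_a^u\psi(v)\frac{e^{-iyv}-1}v\,dv+O(a|y|).$$
By (4.1), a dyadic range $v\asymp V$ contributes $O((a/V)^{1/8}\min(1,|y|V))$. These contributions sum to $O(|ay|^{1/8})$, which proves (4.7).

### The mean values below $\sqrt x$

We claim that
$$\|v\sigma-F(1)\psi\|_{[V]}\ll a\sqrt V\,(a/V)^{1/20}\qquad(a\le V\le u/2).\tag{4.8}$$
Put $R=V/a$ and $\psi_V=\psi1_{[0,V]}$.

Use (2.4) with $r=0$, and split the measure $\mu-\psi\,dv$ at $z=V^{1/4}$. The part on $[0,z]$ has norm $O(z)$. By (2.1), the convolution of $\sigma$ with the remaining part is $O(e^{-c\sqrt z})$ on $[0,V]$. Also $\|\sigma\|_{[V]}^2\ll a$, by (3.1) with $T=\infty$. Hence
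$$\|v\sigma-\sigma*\psi_V\|_{[V]}\ll V^{1/4}a^{1/2}\le a\sqrt V\,R^{-1/4}.$$

The function $\psi_V$ has $O(\sqrt R)$ jumps, so $\|\psi_V-\psi_V(\cdot-t)\|_2^2\ll t\sqrt R$ for $t>0$. Averaging over $0<t<h$ and applying Plancherel's theorem gives
$$\int_{|y|>1/h}|\hat\psi_V|^2\ll h\sqrt R.$$
Take $h=aR^{2/5}$. By (4.7) and Plancherel's theorem,
$$\|\sigma*\psi_V-F(1)\psi_V\|_2^2\ll a^2\big((a/h)^{1/4}V+h\sqrt R\big)\ll a^2VR^{-1/10}.$$
This proves (4.8). By Cauchy–Schwarz on dyadic intervals, (4.8) implies
$$\int_a^{u/2}\Big|\sigma(v)-\frac{F(1)\psi(v)}v\Big|\,dv\ll a.\tag{4.9}$$

### The choice of sign

Write
$$S(x)=S_0+\sum_{\sqrt x<p\le x}f(p)S(x/p),$$
where $S_0$ is the sum over integers with no prime factor above $\sqrt x$. Neither $S_0$ nor any of the $S(x/p)$ depends on the sign in the definition of $\psi$. So for one choice of sign, $|S(x)|$ is at least the absolute value of the sum over $p$.

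For that choice, (2.1), (4.9) and $\psi^2=1$ give
$$\begin{aligned}\frac{|S(x)|}x&\ge\int_0^{u/2}\frac{\psi(v)\sigma(v)}{u-v}\,dv-O\Big(\frac1u\Big)\\&\ge F(1)\int_a^{u/2}\frac{dv}{v(u-v)}-O\Big(\frac au\Big)\ge\frac{F(1)}u\Big(\log\frac ua-O(1)\Big).\end{aligned}$$
Since $\beta\log(u/a)\ll1$, Theorem 2 follows from (4.6) and its analogue for $L$. ∎

## 5. Proof of Theorem 3

**Upper bounds.** Put $z=f(p)p^{-iy}$ and $t=|1+z/p|$. Then
$$|F_p(1+iy)|\le t+\frac1{p(p-1)},\qquad\frac{1-\Re z}p\le\frac{(1+1/p)^2-t^2}2 .$$
The function $\big(t+\frac1{p(p-1)}\big)e^{-t^2/2}$ is largest at $t=t_p$. Therefore
$$\Big(1-\frac1p\Big)|F_p(1+iy)|\le s_p\,e^{-(1-\Re z)/p}.\tag{5.1}$$
Taking $f=1$ and $y=0$ shows that $s_p\ge1$, and the definition gives $s_p=1+O(p^{-2})$.

If $f$ is completely multiplicative, the left side of (5.1) equals $\exp\big(-\sum_{j\ge1}(1-\Re z^j)/(jp^j)\big)$. In that case $s_p$ may be replaced by 1.

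By Mertens' theorem, $\mathcal L\le L\le\mathfrak Se^{\gamma-M}(1+O(1/u))$, with 1 in place of $\mathfrak S$ in the completely multiplicative case. The function $\Psi$ is increasing, and $t\Psi'(t)$ is bounded for bounded $t$. So Theorem 1 gives all the upper bounds.

**The lower bound for $\Phi_c$.** Fix a large $m$ and let $x\to\infty$. Take the function $f$ of Section 4 with $\ell=e^{\gamma-m}(1-Ce^{-m/8})$, where $C$ is large. By Theorem 2,
$$\liminf_{x\to\infty}M(x,\log x)>m,\qquad \liminf_{x\to\infty}\frac{|S(x)|}x\ge(m-O(1))e^{\gamma-m}.$$
This proves the formula for $\Phi_c$.

**The lower bound for $\Phi$.** Equality can hold in (5.1) at $y=0$. Since $1-1/p\le t_p\le1$, we can choose $z_p$ with $|z_p|=1$ and $|1+z_p/p|=t_p$. We then assign the value $z_p$ to $p$, and the value $(1+z_p/p)/t_p$ to each $p^j$ with $j\ge2$.

Fix $N$. Let $f_1$ be obtained from the function $f$ above by using these values at all $p\le N$, and put $d=\sum_{p\le N}(1-\Re z_p)/p$. For large $x$, the function $f_1$ is the Dirichlet convolution of $f$ with a function $h$ that does not depend on $x$, and
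$$\sum_n\frac{|h(n)|}n<\infty,\qquad\Big|\sum_n\frac{h(n)}n\Big|=e^{-d}\prod_{p\le N}s_p .$$

By (2.4) and (2.1), $v\sigma(v)=(\sigma*\psi)(v)+O(1)$ on $[0,u]$. Since $\psi$ has $O_m(1)$ jumps, $\sigma*\psi$ has Lipschitz constant $O_m(1)$. So $\sigma(u-t)=\sigma(u)+o(1)$ for each fixed $t\ge0$. By dominated convergence,
$$\frac1x\Big|\sum_{n\le x}f_1(n)\Big|=\Big|\sum_n\frac{h(n)}n\sigma(u-\log n)\Big|=|\sigma(u)|\,e^{-d}\prod_{p\le N}s_p+o(1).$$

It remains to bound $M$ for $f_1$. For $|y|\le u^{-1/2}$, replacing $f$ by $f_1$ increases the sum defining $M$ by $d+o(1)$. For $u^{-1/2}<|y|\le2u$, the sum for $f_1$ is at least
$$\sum_{\sqrt u<\log p\le a}\frac{1-\cos(y\log p)}p=\tfrac12\log u+O_m(1),$$
by (2.1). So $f_1$ has $M(x,\log x)\ge m+d$ for large $x$. Hence
$$\Phi(m+d)\ge(m-O(1))\,e^{\gamma-m-d}\prod_{p\le N}s_p .$$
Let $m\to\infty$, and then $N\to\infty$. ∎

## 6. Proof of Theorem 4

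Put
$$h=\log w,\qquad H=1+h,\qquad \tau(v)=\sigma(v)-e^{iy_0h}\sigma(v-h).$$
We must show that $\tau(u)\ll(H/u)^{1-2/\pi}$, and we may assume $H\le u$. By (2.4), and then (2.1),
$$v\tau(v)=(\tau*\mu)(v)+O(H),\qquad u|\tau(u)|\le\int_0^u|\tau|+O(H).\tag{6.1}$$

Fix $V\in[H,u]$. Put $\alpha=1/V$, $\tau_V(v)=\tau(v)e^{-\alpha|v|}$ and $G(s)=F(1+s)/(1+s)$. Writing $\xi=y-y_0$, we have
$$\hat\tau_V(y)=G(\alpha+iy)\big(1-e^{-h(\alpha+i\xi)}\big).$$
By the maximum principle, $|G(\alpha+iy)|\le|G(iy_0)|$.

As in [GS, Lemma 2.3], we bound the product of these two values. The new point is to truncate both Euler products at $e^V$. This costs a factor $O(1)$ in the first and $O(u/V)$ in the second. Since $|1+\alpha+iy||1+iy_0|\gg1+|\xi|$, we get
$$|G(\alpha+iy)|^2\le|G(\alpha+iy)G(iy_0)|\ll\frac u{V(1+|\xi|)}\exp\Big(2\sum_{\log p\le V}\frac{|\cos(\frac\xi2\log p)|}p\Big).$$

Put
$$z=\min\big(V,\ |\xi|^{-1}+C\log^2(2+|\xi|)\big),\qquad Z=\min(V,\ 1+|\xi|^{-1}).$$
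The function $|\cos|$ has mean $2/\pi$. So by (2.1), the sum over primes is at most $\log z+\frac2\pi\log(V/z)+O(1)$. Since $z\ll Z\log^2(2+|\xi|)$, it follows that
$$G(\alpha+iy)\ll(u/V)^{1/2}\,V^{2/\pi}Z^{1-2/\pi}.$$
Also $|1-e^{-h(\alpha+i\xi)}|\ll\min(1,H/Z)\le(H/Z)^{1-2/\pi}$. Therefore
$$\sup_y|\hat\tau_V(y)|\ll B_V:=u^{1/2}\,V^{2/\pi-1/2}H^{1-2/\pi}.$$
Note that $B_V\ge\max(H,V^{1/4})$.

The function $\tau_V$ satisfies (2.2), because $e^{-\alpha|v|}$ is bounded and 1-Lipschitz. Apply Lemma 2 to $\tau_V$ with $T=\infty$ and $c_p=f(p)p^{-\alpha}$. The convolution in that lemma is then $e^{-\alpha v}(\tau*\mu)(v)$. With (6.1), this gives $\|v\tau\|_{[V]}\ll\sqrt V\,B_V$, and hence
$$\int_{V/2}^V|\tau|\ll B_V.$$

Sum this over $V=u,u/2,u/4,\ldots$ with $V\ge H$. Since $2/\pi>1/2$, the terms decrease geometrically. The remaining range contributes $O(H)$. Hence $\int_0^u|\tau|\ll u^{2/\pi}H^{1-2/\pi}$, and (6.1) completes the proof. ∎

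## References

[El] P. D. T. A. Elliott, *Extrapolating the mean-values of multiplicative functions*, Indag. Math. 51 (1989), 409–420.

[GHS1] A. Granville, A. J. Harper and K. Soundararajan, *A new proof of Halász's theorem, and its consequences*, Compositio Math. 155 (2019); arXiv:1706.03749.

[GHS2] A. Granville, A. J. Harper and K. Soundararajan, *A more intuitive proof of a sharp version of Halász's theorem*, Proc. Amer. Math. Soc. 146 (2018), 4099–4104.

[GS] A. Granville and K. Soundararajan, *Decay of mean values of multiplicative functions*, Canad. J. Math. 55 (2003), 1191–1230. Numbering follows arXiv:math/9911246.

[Ha] G. Halász, *On the distribution of additive and the mean values of multiplicative arithmetic functions*, Studia Sci. Math. Hungar. 6 (1971), 211–233.

[KM] O. Klurman and A. P. Mangerel, *A Halász-type asymptotic formula for logarithmic means and its consequences*, arXiv:2604.06848 (2026).

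[Mo] H. L. Montgomery, *A note on the mean values of multiplicative functions*, Institut Mittag-Leffler, Report No. 17 (1978).

[MV] H. L. Montgomery and R. C. Vaughan, *Mean values of multiplicative functions*, Period. Math. Hungar. 43 (2001), 199–214.
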